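\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\fS{\mathfrak S}
\newcommand\pix{\boldsymbol\pi}
\newcommand\PP{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\cF{\mathcal F}
\newcommand\NW{\mathrm{NW}}
\newcommand\SE{\mathrm{SE}}
\newcommand\rc{^{\mathsf{rc}}}
\newcommand\eps{\varepsilon}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}

\title[Patterns in permutations avoiding a monotone pattern]
{Patterns in random permutations avoiding a monotone pattern of length at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
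Fix $k\ge4$ and draw a permutation uniformly from those of length $n$ with no
decreasing subsequence of length $k$. We show that almost all allowed patterns
are missing from it: for almost every long $\sigma$ in the same class, the
probability that $\sigma$ occurs is small, uniformly in $n$. For an
indecomposable $\sigma$, the number of occurrences either tends to infinity or
converges in distribution without any scaling, and the latter holds for almost
all $\sigma$. Nothing similar happens for $k=3$. This answers a question by
Janson on the possible types of limits, already for the single forbidden
pattern $4321$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\fS_n$ for the permutations of $[n]=\{1,\dots,n\}$. Given
$\sigma\in\fS_m$ and $\pi\in\fS_n$, let $n_\sigma(\pi)$ count the
\emph{occurrences} of $\sigma$ in $\pi$, that is, the subsequences of length
$m$ whose entries are ordered like those of $\sigma$. Then $\pi$
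\emph{contains} $\sigma$ if $n_\sigma(\pi)>0$, and \emph{avoids} $\sigma$
otherwise. For a set $T$ of permutations, $\fS_n(T)$ consists of the
$\pi\in\fS_n$ that avoid every member of $T$, and $\pix_{T;n}$ is a uniformly
random element of $\fS_n(T)$. A pattern $\sigma$ is \emph{allowed} if it avoids
every member of $T$.

The problem is to describe $n_\sigma(\pix_{T;n})$ as $n\to\infty$, for fixed
$T$ and a fixed allowed $\sigma$. Without restrictions, the count is
asymptotically normal \cite{JNZ}. Janson solved the problem when $T$ is one
pattern of length 3 \cite{J132,J321} or a set of such patterns \cite{Jmult}.
Bassino et al.\ \cite{B1,B2} treated separable permutations and many other
substitution-closed classes. Janson \cite[Remark 1.1]{Jmult} observed that two
types of limits appear. In the first the count is asymptotically normal. In the
second, the count divided by its mean converges to a non-trivial positive
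random variable. He left open whether a general $T$ can give anything else.

Among longer forbidden patterns, the most studied is the monotone one,
$\tau=(d+1)d\dotsm21$. Regev \cite{Regev} found the asymptotics of
$|\fS_n(\tau)|$. Madras and Pehlivan \cite{MP} showed that $\pix_{\tau;n}$
stays near the diagonal, and Hoffman, Rizzolo and Slivken \cite{HRS} found the
scaling limit of its fluctuations; see also \cite{HS} and the survey
\cite{BFW}. These results leave open the most basic question about $n_\sigma$,
namely whether an allowed pattern occurs at all. For $d=2$, every allowed
pattern occurs with probability tending to 1 \cite{J321}. By analogy with this,
and with Kesten's pattern theorem for self-avoiding walks \cite{Kesten}, one
might expect the same for all $d$.

We show that for every $d\ge3$ the opposite is typical. If $\sigma$ is chosen
uniformly from $\fS_m(\tau)$, then, as $m\to\infty$,
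\begin{equation}\label{main1}
 \sup_{n\ge1}\frac{|\{\pi\in\fS_n(\tau):\pi\text{ contains }\sigma\}|}
 {|\fS_n(\tau)|}\pto0
\end{equation}
(Theorem~\ref{T1}). Thus, of two long independent random $4321$-avoiding
permutations, with high probability neither contains the other, however
different their lengths are. Moreover, for each indecomposable allowed
$\sigma$, either $n_\sigma(\pix_{\tau;n})\pto\infty$, or
\begin{equation}\label{main2}
 n_\sigma(\pix_{\tau;n})\dto K
\end{equation}
for an integer-valued $K$ with $0<\PP(K=0)<1$. The case \eqref{main2} holds for
almost all $\sigma$ (Theorem~\ref{T2}), and is of neither of Janson's types.
Section~\ref{Sother} shows that \eqref{main1} fails for many other forbidden
patterns, some of which have the same counting sequence as $\tau$.

\begin{remark}
The reason is as follows. Locally, $\pix_{\tau;n}$ consists of $d$ almost
parallel lines. When $d\ge3$ there are at least two gaps between the lines, and
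a finite pattern can impose an inequality on their ratio. A connected pattern
that imposes two contradictory inequalities can occur only where the ratio
changes quickly, which happens only near the two ends of the permutation. A
long random pattern imposes such inequalities, because its own ratio varies.
\end{remark}

\begin{remark}
We do not determine the rate of growth of $n_\sigma$ when it tends to infinity.
Our sufficient conditions for the two cases cover almost all indecomposable
$\sigma$, but not all.
\end{remark}

\section{Preliminaries}

\subsection{Notation}
Until Section~\ref{Sother}, we fix $d\ge3$ and $\tau:=(d+1)d\dotsm21$. We let
$\pix_n:=\pix_{\tau;n}$, denote its distribution by $\PP_n$, and put
$\theta:=(d^2-1)/2\ge4$. Positive constants $C,c$ may change between
occurrences. They depend only on $d$ and on parameters declared to be fixed.
The $\ell^1$ norm is $\|\cdot\|$.

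We identify $\pi\in\fS_n$ with the set of \emph{points} $(x,\pi_x)$, where $x$
is the \emph{column} and $\pi_x$ the \emph{row}. For integers $x,y$ let
\begin{align*}
 \NW(x,y)&:=\{(u,v)\in\pi:u\le x,\ v>y\},\\
 \SE(x,y)&:=\{(u,v)\in\pi:u>x,\ v\le y\},
\end{align*}
and let $N(t):=|\NW(t,t)|=|\SE(t,t)|$. Note that $N(t)\le t_*:=\min(t,n-t)$.

\subsection{Symmetries}
Let $\pi\rc$ be $\pi$ rotated by $180^\circ$. The rotation preserves $\PP_n$,
takes $N(t)$ to $N(n-t)$, and satisfies
$n_{\sigma\rc}(\pi\rc)=n_\sigma(\pi)$. By reflection, all our results have
counterparts for the forbidden pattern $12\dotsm(d+1)$.

\subsection{Blocks and the inversion graph}
Let $\sigma*\pi$ denote the direct sum, in which $\pi$ is placed above and to
the right of $\sigma$. A \emph{block} is a permutation that is indecomposable
for $*$. The \emph{inversion graph} of $\pi$ joins two points when they form an
inversion; it is connected if and only if $\pi$ is a block. The degree of a
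point $p=(x,y)$ satisfies
\begin{equation}\label{deg}
 N(x)\le\deg p\le 2N(x)+|y-x|.
\end{equation}
Indeed, if $y\ge x$, then the neighbours to the left of $p$ lie in $\NW(x,x)$,
those to the right include $\SE(x,x)$, and the latter outnumber the former by
$y-x$. The case $y<x$ is similar.

\subsection{Colourings}
A \emph{colouring} of $\pi\in\fS_n(\tau)$ is a partition of its points into $d$
increasing subsequences. One example is the colouring by \emph{levels}, where
the level of a point is the length of the longest decreasing subsequence that
ends there. We use two known results.

\begin{prop}[\cite{Regev}]\label{PR}
We have $q_n:=d^{-2n}|\fS_n(\tau)|\sim cn^{-\theta}$.
\end{prop}

\begin{prop}[\cite{HRS}]\label{PH}
For $i\in[d]$, interpolate linearly between $(0,0)$, $(1,0)$ and the points
$\bigl(x/(n+1),(y-x)/\sqrt{2dn}\bigr)$, where $(x,y)$ ranges over level $i$ of
$\pix_n$. These $d$ functions converge jointly in distribution in $C[0,1]$ to
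the decreasingly ordered eigenvalues of a Brownian bridge in the traceless
Hermitian $d\times d$ matrices.
\end{prop}

The bridge has full support. Hence, if $f_1\ge\dots\ge f_d$ are continuous on
$[0,1]$, have sum zero and vanish at $0$ and $1$, then for every $\eta>0$
\begin{equation}\label{tube}
 \liminf_{n\to\infty}\PP_n\bigl(|y-x-\sqrt n f_i(x/n)|\le\eta\sqrt n
 \text{ for all $i$ and all $(x,y)$ of level $i$}\bigr)>0.
\end{equation}

\subsection{Growth diagrams}
The \emph{shape} of a set of points is its Robinson--Schensted shape. Its first
row is the length of the longest increasing subsequence, and its number of rows
is the length of the longest decreasing one. Let $\Gamma$ be a lattice path from
$(0,0)$ to $(n,n)$ with steps right and up, and regard the point $(x,y)$ as the
cell $[x-1,x]\times[y-1,y]$. The following is Fomin's growth diagram bijection;
see \cite[Section 2]{Kratt}.

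\begin{prop}[\cite{Kratt}]\label{PG}
Consider sets of points above $\Gamma$ with at most one point in each row and
column. Recording the shapes of $\NW(z)$, $z\in\Gamma$, gives a bijection onto
the sequences of partitions from $\emptyset$ to $\emptyset$ in which a step
right adds at most one box and a step up removes at most one box. A step changes
the partition if and only if its column or row contains a point. Whether $(x,y)$
is a point is determined by the partitions along the part of $\Gamma$ from its
step in column $x$ to its step in row $y$, inclusive. The same holds below
$\Gamma$, with $\SE(z)$, and with adding and removing interchanged.
\end{prop}

\section{A walk in a Weyl chamber}

Take $\Gamma$ to be the path $(0,0),(1,0),(1,1),(2,1),\dots,(n,n)$. For
$z\in\Gamma$, let $\nu^+$ and $\nu^-$ be the shapes of $\NW(z)$ and $\SE(z)$.
Every decreasing subsequence of $\pi$ lies in $\NW(z)\cup\SE(z)$ for some
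$z\in\Gamma$. Hence $\pi$ avoids $\tau$ if and only if $\nu^+$ and $\nu^-$
always have at most $d$ rows together. In that case we merge them into
\[
 w(z):=(\nu^+_1,\nu^+_2,\dots,0,\dots,0,\dots,-\nu^-_2,-\nu^-_1)\in\mathbb Z^d.
\]
Each row and column has its point on exactly one side of $\Gamma$. So
Proposition~\ref{PG} gives a bijection from $\fS_n(\tau)$ to the walks with $2n$
steps from $0$ to $0$ in $\{w_1\ge\dots\ge w_d\}$ whose steps are alternately of
the forms $+e_i$ and $-e_j$. These are Stembridge's alternating tableaux
\cite{Stem}; see also \cite{PRW}.

We let two steps take one unit of time and write $w(t):=w(t,t)$. All times below
are integers. The vector $w(t)$ has sum zero, $\|w(t)\|=2N(t)$, and $w_1(t)$ is
the length of the longest increasing subsequence of $\NW(t,t)$. Furthermore,
\begin{equation}\label{local}
 \text{the walk between times $s$ and $t$ determines the points in $(s,t]^2$.}
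\end{equation}
Let $\cF_m$ be the $\sigma$-field generated by the walk up to time $m$.

Below, $\kappa,\lambda,\mu$ are weakly decreasing integer vectors with sum zero.
Let $\chi_\kappa$ and $D(\kappa)$ be the character and dimension of the
irreducible representation $V_\kappa$ of $U(d)$; see \cite{FH} for the standard
facts used. By Pieri's rule, the number of walks from $\kappa$ to $\lambda$ in
time $t$ is $d^{2t}q_t(\kappa,\lambda)$, where
\begin{equation}\label{q}
 q_t(\kappa,\lambda):=\int_{U(d)}\chi_\kappa\overline{\chi_\lambda}\,
 (1-\Delta)^t\,dU,\qquad \Delta:=1-|\operatorname{tr}U/d|^2,
\end{equation}
and $dU$ is Haar measure. In particular $q_t(0,0)=q_t$, which is the formula of
Rains \cite{Rains}. Since \eqref{q} is symmetric in $\kappa$ and $\lambda$, the
processes $w(t)$ and $w(n-t)$ have the same law under $\PP_n$.

If $U$ has eigenvalues $u_i$, then $\Delta=d^{-2}\sum_{i<j}|u_i-u_j|^2$. Every
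weight of $V_\kappa$ has sum zero and norm at most $\|\kappa\|$. Hence
$|\chi_\kappa/D(\kappa)-1|\le d\|\kappa\|\Delta^{1/2}$. Also
$\Delta(1-\Delta)^t\le(2/t)(1-\Delta)^{\lfloor t/2\rfloor}$, so
Proposition~\ref{PR} yields
\begin{equation}\label{L2}
 \int\Bigl|\frac{\chi_\kappa}{D(\kappa)}-1\Bigr|^2(1-\Delta)^t\,dU
 \le C\|\kappa\|^2q_t/t.
\end{equation}
By $|\chi_\kappa|\le D(\kappa)$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{ratio}
 1-C\,\frac{\|\kappa\|+\|\lambda\|}{\sqrt t}
 \le\frac{q_t(\kappa,\lambda)}{D(\kappa)D(\lambda)q_t}\le1.
\end{equation}

By Pieri's rule again, there is a probability measure $\PP_\infty$ on infinite
walks that gives probability $d^{-2m}D(\kappa)$ to each initial segment of
duration $m$ ending at $\kappa$; compare \cite{Biane}. Under $\PP_\infty$, $w$
is a Markov chain with $t$-step transition probabilities
$D(\lambda)q_t(\kappa,\lambda)/D(\kappa)$. By \eqref{local}, it determines a
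random infinite set $\pix_\infty$ of points.

\begin{lemma}\label{Lcomp}
Let $m\ge1$ and $E\in\cF_m$.
\begin{enumerate}
\item If $m\le2n/3$, then $\PP_n(E)\le C\,\PP_\infty(E)$.
\item If $n\ge Cm^2$, then $\PP_\infty(E)\le2\,\PP_n(E)$.
\item As $n\to\infty$, $\PP_n(E)\to\PP_\infty(E)$, and the first and last $m$
time units of the walk are asymptotically independent.
\end{enumerate}
\end{lemma}

\begin{proof}
An initial segment ending at $\kappa$ has $\|\kappa\|\le2m$ and
$\PP_n$-probability $d^{-2m}q_{n-m}(\kappa,0)/q_n$. Together with a final
segment starting at $\lambda$, it has probability
$d^{-4m}q_{n-2m}(\kappa,\lambda)/q_n$. Now use \eqref{ratio},
Proposition~\ref{PR} and $q_{n-m}\ge q_n$.
\end{proof}

\begin{lemma}\label{Lwalk}
Let $r,t,\ell\ge1$ and fix $\gamma>0$. The following hold under $\PP_\infty$.
\begin{enumerate}
\item $\PP_\infty(N(t)\le r)\le C(r^2/t)^\theta$.
\item From any starting state,
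$\PP_\infty\bigl(\max_{u\le\ell}\|w(u)-w(0)\|\ge r\bigr)\le C\ell^2/r^4$.
\item With probability at least $1-C\ell/r^2$, there are no times
$s<s'\le s+\ell$ with $N(s)\le r$ and $\|w(s')-w(s)\|\ge\gamma r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{ratio}, $\PP_\infty(w(t)=\kappa)\le D(\kappa)^2q_t$. By Weyl's
dimension formula,
\begin{equation}\label{dims}
 \sum_{\|\kappa\|\le2r}D(\kappa)^2\le Cr^{d(d-1)+d-1}=Cr^{2\theta}.
\end{equation}

(2) First start at $0$. Given $w(u)=\mu$, choose a weight $S$ of $V_\mu$
uniformly at random, counting multiplicities. Unconditionally, $S$ is a sum of
$u$ independent vectors $e_i-e_j$ with $i,j$ uniform, so $\E\|S\|_2^4\le Cu^2$.
The Casimir operator of $\mathfrak{sl}_d$ acts on $V_\mu$ as the scalar
$\|\mu\|_2^2+\sum_{i<j}(\mu_i-\mu_j)$. The $d^2-1$ elements of an orthonormal
basis contribute equally to its trace, and $d-1$ of them may be taken diagonal.
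Therefore $\E(\|S\|_2^2\mid\mu)\ge\|\mu\|_2^2/(d+1)$, and Jensen's inequality
gives $\E\|w(u)\|^4\le Cu^2$.

From a general state $\kappa$, the law of $w(u)$ can be obtained in two stages.
Sample $\mu$ as the state at time $u$ from $0$. Then choose an irreducible
summand $V_\lambda$ of $V_\kappa\otimes V_\mu$ with probability proportional to
its dimension. Since $\lambda-\kappa$ is a weight of $V_\mu$, we have
$\|\lambda-\kappa\|\le\|\mu\|$. Thus $\E\|w(u)-w(0)\|^4\le Cu^2$ from any state.

Let $p\le C\ell^2/r^4$ be the supremum, over starting states and $u\le\ell$, of
the probability that $\|w(u)-w(0)\|\ge r/2$. Stopping at the first time when the
distance is at least $r$ shows that the probability in (2) is at most
$p/(1-p)$ if $p<1$. This proves (2).

(3) We may assume $\ell\le cr^2$. Let $s_1:=0$, and let $s_{j+1}$ be the first
time at least $s_j+\ell$ with $N\le r$. By (2), if $s_j<\infty$, then with
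conditional probability at least $1/2$ we have $N\le2r$ throughout
$[s_j,s_j+\ell)$. By (1), the expected total time with $N\le2r$ is at most
$Cr^2$. So the expected number of finite $s_j$ is at most $Cr^2/\ell$.

If $s,s'$ are as in (3), then $s\in[s_j,s_j+\ell)$ for some $j$, and $w$ moves
at least $\gamma r/2$ away from $w(s_j)$ within time $2\ell$. For each $j$ this
has conditional probability at most $C\ell^2/r^4$. Summing over $j$ gives (3).
\end{proof}

\begin{lemma}\label{Ltail}
The tail $\sigma$-field of the walk is trivial under $\PP_\infty$.
\end{lemma}

\begin{proof}
The total variation distance between the states at time $t$ of the chains
started at $\kappa$ and at $0$ is at most $\sum_\lambda D(\lambda)|a_\lambda|$,
where $a_\lambda:=q_t(\kappa,\lambda)/D(\kappa)-q_t(0,\lambda)$. By Bessel's
inequality and \eqref{L2}, $\sum_\lambda a_\lambda^2\le
C\|\kappa\|^2t^{-\theta-1}$. By \eqref{dims} and the Cauchy--Schwarz inequality,
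the terms with $\|\lambda\|\le M\sqrt t$ therefore contribute $O(t^{-1/2})$ for
fixed $M$ and $\kappa$. By Lemma~\ref{Lwalk}(2), the other terms contribute at
most $C/M^4$ for large $t$. So the distance tends to $0$.

Consequently, the conditional probability of a tail event given $\cF_s$ does
not depend on $w(s)$. The event is thus independent of every $\cF_s$, and hence
of itself.
\end{proof}

\section{The local structure}

Let a colouring be given. Let $X_i(x)$ be the number of points of colour $i$ in
the first $x$ columns, and $Y_i(y)$ the number in the first $y$ rows. Put
$Z_i(t):=X_i(t)-Y_i(t)$. Since each colour is increasing,
\begin{equation}\label{XY}
 X_i(x)=Y_i(y)\qquad\text{for every point $(x,y)$ of colour $i$},
\end{equation}
and $\NW(t,t)$ has $\max(Z_i(t),0)$ points of colour $i$. Thus
\begin{equation}\label{Z}
 \sum_iZ_i(t)=0,\qquad\sum_i\max(Z_i(t),0)=N(t).
\end{equation}

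We say that the colouring is \emph{$h$-regular} on an interval $J$ if the
following holds for every integer interval $I\subseteq J$ and every colour. The
number of points of that colour with column in $I$ differs from $|I|/d$ by at
most $(|I|+h)^{2/3}$, and so does the number with row in $I$.

A permutation is determined by its two words of levels, read by columns and by
rows, and there are $d^{2n}$ pairs of words. Hoeffding's inequality for
uniformly random words and Proposition~\ref{PR} therefore give
\begin{equation}\label{reg}
 \PP_n(\text{the levels are not $h$-regular on }[n])
 \le Cn^{\theta+2}\exp(-2h^{1/3}).
\end{equation}

Near the ends we need a bound that does not involve $n$. Let $R_m$ be the event
that each of the first $2m$ rows and columns contains a point $(x,y)$ with
$|x-y|\le m$, and that the levels are $m^{1/10}$-regular on $[m]$. Under the
first condition, the levels that enter the second depend only on the points in
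$[3m]^2$. Hence $R_m\in\cF_{3m}$.

For large $m$, \eqref{XY} shows that $m^{1/10}$-regularity on $[n]$ implies
$R_m$. Applying Lemma~\ref{Lcomp}(2) and \eqref{reg} with $n=\lceil Cm^2\rceil$,
we obtain
\begin{equation}\label{Rm}
 \PP_\infty(R_m\text{ fails})\le C\exp(-m^{1/30}).
\end{equation}
In particular, $\pix_\infty$ is a.s.\ a permutation of the positive integers.

Call a time $t\in[n-1]$ \emph{good} if $N(t)\ge t_*^{1/10}$ and some colouring
is $2t_*^{1/10}$-regular on $(t-t_*,t+t_*]$. Let $G_T$ be the event that all
$t\in[T,n-T]$ are good.

\begin{lemma}\label{Lgood}
For all $n,T\ge1$ we have $\PP_n(G_T)\ge1-C/T$.
\end{lemma}

\begin{proof}
We may assume $n\ge2T$, and by symmetry we consider only $t\le n/2$. By
Lemmas~\ref{Lcomp}(1) and~\ref{Lwalk}(1), the condition on $N(t)$ fails with
probability at most $Ct^{-4\theta/5}\le Ct^{-3}$. For $t\le n/10$, regularity
follows from $R_{2t}\in\cF_{6t}$, and we use Lemma~\ref{Lcomp}(1) and
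\eqref{Rm}. Both bounds sum to $O(1/T)$ over $t\ge T$. For all $t>n/10$ at once,
we use \eqref{reg} with $h=(n/10)^{1/10}$.
\end{proof}

At a good time we always use a colouring that shows it to be good. The next
lemma says that the colours then look like parallel lines.

\begin{lemma}\label{Llines}
Fix $M$. Suppose that $t$ is good and that $N:=N(t)$ is sufficiently large. Let
$(x,y)$ be a point of colour $i$ with $|x-t|\le MN$. Then
\begin{equation}\label{lines}
 y-x=dZ_i(t)+O(N^{2/3}),
\end{equation}
and every neighbour $(x',y')$ of $(x,y)$ has $|x'-x|\le3dN$.
\end{lemma}

\begin{proof}
Regularity on $(0,t]$ or on $(t,n]$ gives $Z_j(t)=O(t_*^{2/3})$ for all $j$, so
$N=O(t_*^{2/3})$. Hence regularity applies within distance $O(N)$ of $t$, with
errors $O(N^{2/3})$. In particular,
\[
 X_i(x)-Y_i(t)=Z_i(t)+(x-t)/d+O(N^{2/3}),
\]
and $Y_i(v)-Y_i(t)=(v-t)/d+O(N^{2/3})$ for $v=t+O(N)$. Since $Y_i$ is monotone
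and $|Z_i(t)|\le N$, \eqref{XY} yields \eqref{lines}.

Suppose $x'<x-3dN$. There is a point of the same colour as $(x',y')$ with column
between $x-3dN$ and $x-\frac52dN$. By \eqref{lines}, with $M+3d$ in place of
$M$, its row is less than $y$. So $y'<y$, and $(x',y')$ is not a neighbour. The
case $x'>x+3dN$ is similar.
\end{proof}

It follows that if $T$ is large and $G_T$ holds, then every point satisfies
\begin{equation}\label{disp}
 |y-x|\le2dN(x)+2T.
\end{equation}
For $x\in[T,n-T]$ this is a consequence of \eqref{lines}. If $x<T\le n/2$, then
regularity on $(0,2T]$ gives $X_i(T)\le Y_i(2T)$, so $y\le2T$. The other end is
symmetric, and the case $n<2T$ is trivial.

\section{Two incompatible patterns}

Given real numbers $\delta_1>\dots>\delta_d$, let $L_i$ be the line
$y=x+\delta_i$. A finite set of points on these lines, with distinct first
coordinates and distinct second coordinates, is a \emph{drawing} of a
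permutation. We call permutations that have a drawing \emph{flat}. They avoid
$\tau$.

For $i<j$, an \emph{$(i,j)$-pair} is a point on $L_i$ together with a point on
$L_j$ to its right. Its \emph{span} is the interval between the two first
coordinates. The span is shorter than $\delta_i-\delta_j$ if the pair is an
inversion, and longer otherwise. Put
\[
 g:=\delta_1-\delta_2,\qquad g':=\delta_2-\delta_d .
\]
We define two flat permutations $\rho_1$ and $\rho_2$, which are fixed from now
on.

For $\rho_1$, take lines with $g>dg'$. Choose an inverted $(1,2)$-pair whose
span contains the disjoint spans of $d$ non-inverted $(2,d)$-pairs.

For $\rho_2$, take lines with $2g<g'<3g$. Choose an inverted $(2,d)$-pair whose
span contains the disjoint spans of two non-inverted $(1,2)$-pairs. Choose also
a non-inverted $(2,d)$-pair whose span is covered by the spans of three inverted
$(1,2)$-pairs.

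In both cases, add points so that each chosen point belongs to a decreasing
sequence with one point on every line. Then add further points, alternately on
$L_1$ and $L_d$, to make the inversion graph connected. The resulting blocks are
$\rho_1$ and $\rho_2$.

\begin{lemma}\label{Lgadget}
Suppose that $t$ is good and that $N:=N(t)$ is sufficiently large.
\begin{enumerate}
\item If an occurrence of $\rho_1$ has a point in column $t$, then $w_1(t)=N$.
\item If an occurrence of $\rho_2$ has a point in column $t$, then
$w_1(t)\le N-N/(20d^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the colours so that $\delta_i:=dZ_i(t)$ is weakly decreasing, and define
$g,g'$ from these numbers. By \eqref{Z}, $\sum_i\delta_i=0$ and
$g+g'\ge\delta_1\ge N$. Write $o(N)$ for errors $O(N^{2/3})$.

The occurrence is connected, so Lemma~\ref{Llines} shows that all its points are
within $O(N)$ of column $t$, and \eqref{lines} applies to them. In a decreasing
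sequence of length $d$, the colours are distinct and $y-x$ decreases. Hence its
$i$th point has $y-x=\delta_i+o(N)$. This applies to each chosen point that was
drawn on $L_i$. Consequently, in the occurrence, a chosen $(i,j)$-pair has a span
of length at most $\delta_i-\delta_j+o(N)$ if it is inverted, and at least
$\delta_i-\delta_j-o(N)$ otherwise. The inclusions between spans depend only on
the order of the columns, so they are preserved.

(1) We obtain $g\ge dg'-o(N)$, and thus $g\ge N/2$. Therefore
\[
 d\delta_2=\sum_j(\delta_2-\delta_j)\le-g+(d-2)g'\le-2g/d+o(N)<0.
\]
So $\NW(t,t)$ has points of colour 1 only, and is increasing.

(2) We obtain $2g-o(N)\le g'\le3g+o(N)$. Thus $g\ge N/4-o(N)$ and
$d\delta_2\ge g'-g\ge N/4-o(N)$. Let $u:=N/(15d)$, so that $g\ge3u$ and
$\delta_2\ge3u$. Consider the points of colour 1 with column in $(t-2u,t-u]$,
and the points of colour 2 with column in $(t-u,t]$. Both sets have at least
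$N/(20d^2)$ elements. By \eqref{lines}, both lie in $\NW(t,t)$, and every point
of the first is inverted with every point of the second. An increasing
subsequence therefore misses one of the two sets.
\end{proof}

For $a,b\ge1$, say that a set of points has property $F(a,b)$ if its inversion
graph has a point of degree at least $a$ that is within distance $b$ of an
occurrence of $\rho_1$ and within distance $b$ of an occurrence of $\rho_2$.
Adding points can only increase degrees and decrease distances. Hence
\begin{equation}\label{mono}
 \text{if $\sigma$ has $F(a,b)$ and $\pi$ contains $\sigma$, then $\pi$ has
 $F(a,b)$.}
\end{equation}
The next two lemmas show that the property is unlikely for each given $a$ when
$b/a$ is small, but that it is likely to hold for some $a$.

\begin{lemma}\label{Lrare}
For all $n,a,b\ge1$ we have $\PP_n(F(a,b))\le Cb/a$.
\end{lemma}

\begin{proof}
We may assume that $a$ is large and $n>a$. Let $T:=\lfloor a/(8d+8)\rfloor$. By
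Lemma~\ref{Lgood} we may assume $G_T$.

Suppose that $F(a,b)$ holds. Take paths of length at most $b$ from the point $p$
of large degree to occurrences of $\rho_1$ and $\rho_2$. Let them end in columns
$t_1$ and $t_2$. Let $J$ be the smallest interval containing the columns of both
paths, and let $W:=\max_{t\in J}N(t)$. Applying \eqref{deg} and \eqref{disp} to
$p$, we get
\[
 W\ge a/(4d+4)\ge2T.
\]
Adjacent points satisfy $|x-x'|\le|y-x|+|y'-x'|$, so \eqref{disp} also gives
$|J|\le CbW$.

We claim that $\{w(t):t\in J\}$ has diameter at least $cW$. If $N(t_1)$ or
$N(t_2)$ is less than $W/2$, this follows from $\|w\|=2N$. Otherwise both are at
least $T$. Then $t_1,t_2\in[T,n-T]$, because $N(t)\le t_*$, so these times are
good. By Lemma~\ref{Lgadget}, the Lipschitz function $\|w\|/2-w_1$ vanishes at
$t_1$ and is at least $W/(40d^2)$ at $t_2$. This proves the claim.

Split $J$ at $\lceil n/2\rceil$. On one of the two parts, the diameter is still
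at least $cW/2$. Let $r$ be the power of 2 with $W\le r<2W$. Then either $w(t)$
or $w(n-t)$ has, before time $2n/3$, a pair of times as in
Lemma~\ref{Lwalk}(3), with $\ell=\lceil Cbr\rceil$ and a constant $\gamma$. By
that lemma and Lemma~\ref{Lcomp}(1), this has probability at most $Cb/r$. Sum
over the powers of two $r\ge a/(4d+4)$.
\end{proof}

\begin{lemma}\label{Loften}
The following hold a.s.
\begin{enumerate}
\item Every flat permutation occurs infinitely many times in $\pix_\infty$.
\item For every $\eps>0$, $\pix_\infty$ has $F(a,\eps a)$ for arbitrarily large
$a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (2). Scale and translate the drawings of $\rho_1$ and $\rho_2$ so
that their vectors $\delta^{(1)}$ and $\delta^{(2)}$ have sum zero and
$\delta_1-\delta_d\ge2$. Let $0<\eps<1/8$. Let $f=(f_1,\dots,f_d)$ be piecewise
linear, with values $0,\delta^{(1)},\delta^{(2)},0$ at
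$0,\frac14,\frac14+\eps,1$. Choose $\eta<1/4$ smaller than half of every
difference between two second coordinates in either drawing.

By \eqref{reg}, with probability $1-o(1)$ the levels of $\pix_n$ are
$n^{1/10}$-regular. Then every level has a point in any $n^{1/5}$ consecutive
columns. Suppose that this and the event in \eqref{tube} hold, and that $n$ is
large.

For each point of the drawing of $\rho_1$, say on $L_i$ with first coordinate
$u$, choose a point of level $i$ in column $n/4+u\sqrt n+O(n^{1/5})$. By the
choice of $\eta$, these points form an occurrence of $\rho_1$. In the same way
we find $\rho_2$ near column $(\frac14+\eps)n$.

In the range between these occurrences, a point of level 1 in column $x$ is
inverted with every point of level $d$ with column in $(x,x+\sqrt n\,]$. So it
has degree at least $a:=\lfloor\sqrt n/(2d)\rfloor$. Alternating between levels
1 and $d$, a path can advance $(1-o(1))\sqrt n$ columns in every two steps. We
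can thus join a point of level 1 in the first occurrence to a point of level $d$
in the second in at most $3\eps\sqrt n\le7d\eps a$ steps.

Let $E_n$ be the event that the points in $(n/8,n/2]^2$ have $F(a,7d\eps a)$. We
have shown that $\liminf\PP_n(E_n)>0$. By \eqref{local} and
Lemma~\ref{Lcomp}(1), also $\liminf\PP_\infty(E_n)>0$. So, with positive
probability, $E_n$ holds for infinitely many $n$. This is a tail event by
\eqref{local}, so it has probability 1 by Lemma~\ref{Ltail}. Since $\eps$ is
arbitrary, (2) follows.

For (1), use the same argument with a drawing of the given permutation in place
of $\rho_1$, and let $E_n$ be the event that it occurs in $(n/8,n/2]^2$.
\end{proof}

\section{Avoiding a monotone pattern of length at least 4}

We can now prove the two main results.

\begin{theorem}\label{T1}
Let $d\ge3$, $\tau=(d+1)d\dotsm21$ and $\eps>0$. The proportion of
$\sigma\in\fS_m(\tau)$ such that
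\begin{equation}\label{t1}
 \PP\bigl(n_\sigma(\pix_{\tau;n})>0\bigr)<\eps\qquad\text{for all }n\ge1
\end{equation}
tends to $1$ as $m\to\infty$.
\end{theorem}

\begin{proof}
Let $\eps'>0$. By Lemma~\ref{Loften}(2), $\pix_\infty$ a.s.\ has $F(a,\eps'a)$
for some $a\ge1/\eps'$, and finitely many points suffice to show this. By
Lemma~\ref{Lcomp}(3), a proportion $1-o(1)$ of all $\sigma\in\fS_m(\tau)$
therefore have $F(a,\eps'a)$ for some $a=a(\sigma)\ge1/\eps'$. For each such
$\sigma$, \eqref{mono} and Lemma~\ref{Lrare} show that the probability in
\eqref{t1} is at most $C\eps'$ for all $n$. Choose $\eps'<\eps/C$.
\end{proof}

\begin{example}
For almost every long $4321$-avoiding $\sigma$, we have
\[
 |\fS_n(4321,\sigma)|\ge0.99\,|\fS_n(4321)|\qquad\text{for all }n.
\]
So the second forbidden pattern changes neither the growth rate $9$ nor the
order of magnitude $9^nn^{-4}$.
\end{example}

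For the counts themselves, let $K_\sigma:=n_\sigma(\pix_\infty)\le\infty$. Let
$K'_\sigma$ be an independent copy of $K_{\sigma\rc}$.

\begin{theorem}\label{T2}
Let $d\ge3$ and $\tau=(d+1)d\dotsm21$. For every $\tau$-avoiding block $\sigma$,
one of the following holds as $n\to\infty$.
\begin{enumerate}
\item[(i)] $n_\sigma(\pix_{\tau;n})\pto\infty$.
\item[(ii)] $n_\sigma(\pix_{\tau;n})\dto K_\sigma+K'_\sigma$. The limit is
a.s.\ finite, has unbounded support, and equals $0$ with positive probability.
\end{enumerate}
Case \textup{(i)} holds if $\sigma$ is flat, and case \textup{(ii)} holds if
$\sigma$ contains both $\rho_1$ and $\rho_2$. The proportion of blocks in
$\fS_m(\tau)$ for which \textup{(ii)} holds tends to $1$ as $m\to\infty$.
\end{theorem}

\begin{proof}
Let $m:=|\sigma|$. All degrees in the inversion graph of $\pix_\infty$ are
finite, and $\sigma$ is connected. So each point belongs to finitely many
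occurrences, and $\{K_\sigma=\infty\}$ is a.s.\ equal to a tail event. By
Lemma~\ref{Ltail}, it has probability $0$ or $1$. The same applies to
$K'_\sigma$. If either variable is infinite, then (i) holds by
Lemma~\ref{Lcomp}(3) and symmetry. By Lemma~\ref{Loften}(1), this includes all
flat $\sigma$.

Suppose that both are finite. By \eqref{reg} and \eqref{XY}, with probability
$1-o(1)$ all points of $\pix_n$ have $|y-x|=O(n^{2/3})$. Then every occurrence
of $\sigma$ lies in $(0,2n/3]^2$ or in $(n/3,n]^2$. By Lemma~\ref{Lcomp}(1), the
probability of an occurrence in $(0,2n/3]^2$ that is not in $(0,T]^2$ is at most
$C$ times the probability that $\pix_\infty$ has an occurrence not in
$(0,T]^2$. This tends to $0$ as $T\to\infty$, and the other end is symmetric.
Hence
\begin{equation}\label{corners}
 \lim_{T\to\infty}\liminf_{n\to\infty}
 \PP_n\bigl(\text{every occurrence lies in $(0,T]^2$ or $(n-T,n]^2$}\bigr)=1.
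\end{equation}
The convergence in (ii) now follows from \eqref{local}, Lemma~\ref{Lcomp}(3) and
symmetry.

The permutations $\sigma*\dots*\sigma*\pi$ with $j$ copies of $\sigma$ form a
proportion $d^{-2jm}+o(1)$ of $\fS_n(\tau)$. So the limit has unbounded support.

Next, fix $T$ such that the event in \eqref{corners} has probability at least
$1/2$ for large $n$. On this event, delete all points in the two squares. The
result avoids $\sigma$, and together with the contents of the squares it
determines the original permutation. Thus
\[
 \tfrac12|\fS_n(\tau)|\le C(T)\sum_{j=0}^{2T}|\fS_{n-j}(\tau,\sigma)|.
\]
Since $\tau$ and $\sigma$ are blocks of length at least 2, the map
$\pi\mapsto\pi*1$ shows that $|\fS_n(\tau,\sigma)|$ is weakly increasing. Hence
$\PP_n(n_\sigma=0)$ is bounded away from $0$, which completes the proof of (ii).

Now let $\sigma$ contain $\rho_1$ and $\rho_2$. If an occurrence of $\sigma$ has
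a point in a column $x$ with $N(x)\ge a$, then \eqref{deg} shows that $F(a,m)$
holds. On $G_a$, every column with $N(x)<a$ is within $a^{10}$ of an end. By
Lemmas~\ref{Lgood} and~\ref{Lrare}, it follows that
\[
 \PP_n\bigl(n_\sigma>(2a^{10}+1)^m\bigr)\le Cm/a
\]
for all $n$ and all integers $a\ge1$. This excludes (i).

Finally, by Lemmas~\ref{Loften}(1) and~\ref{Lcomp}(3), $\pix_m$ contains both
$\rho_1$ and $\rho_2$ with probability $1-o(1)$ as $m\to\infty$. So it suffices
to show that blocks form a positive proportion of $\fS_m(\tau)$. A permutation
of length $m$ is a block if and only if $w(t)\ne0$ for $0<t<m$. By
Lemmas~\ref{Lgood} and~\ref{Lcomp}(3) and symmetry, the probability of this
tends to $\PP_\infty(w(t)\ne0\text{ for all }t>0)^2$. This is positive, because
$\sum_t\PP_\infty(w(t)=0)=\sum_tq_t<\infty$, so the state $0$ is transient.
\end{proof}

\begin{remark}
In case (ii), no centring and scaling gives a non-degenerate normal limit, and
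$n_\sigma/\E n_\sigma$ cannot converge to a positive random variable. The two
types of limits in \cite{Jmult} are therefore not the only ones.
\end{remark}

\begin{example}
Let $\sigma$ be a block in case (ii). By \eqref{corners}, each occurrence near
the left end extends to $\sigma*1$ in $n-O_{\mathrm p}(1)$ ways, and each
occurrence near the right end in $O_{\mathrm p}(1)$ ways. Hence
\[
 n_{\sigma*1}(\pix_{\tau;n})/n\dto K_\sigma .
\]
So discrete limits also appear for counts that have to be scaled.
\end{example}

\section{Avoiding some other patterns}\label{Sother}

For comparison, we show that many forbidden patterns behave in the expected way.
The proof is Kesten's insertion argument \cite{Kesten}; see \cite{AM} for
related uses of it with permutations. The \emph{skew sum} $\alpha\ominus\beta$
places $\beta$ below and to the right of $\alpha$. A permutation is
\emph{simple} if no proper set of two or more consecutive columns has
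consecutive rows.

\begin{prop}\label{Pother}
Suppose that $\tau$ is simple of length at least $4$, or that
$\tau=\alpha\ominus\beta$ with $\alpha$ and $\beta$ indecomposable for
$\ominus$. Then, for every $\tau$-avoiding $\sigma$, the probability that
$\pix_{\tau;n}$ avoids $\sigma$ is exponentially small in $n$.
\end{prop}

\begin{proof}
By \cite{Arratia,MT}, $L:=\lim|\fS_n(\tau)|^{1/n}$ exists and is finite, and
$|\fS_n(\tau)|\le L^n$. Let $m:=|\sigma|$ and $\pi\in\fS_n(\tau,\sigma)$. We
find $n$ places in $\pi$ where copies of $\sigma$, each occupying consecutive
rows and columns, can be inserted simultaneously without creating $\tau$. If
$\tau$ is simple, we may replace any points of $\pi$ by copies of $\sigma$.

Let instead $\tau=\alpha\ominus\beta$. For $x\in[n]$, let $y(x)\le n$ be maximal
such that $\SE(x,y(x))$ avoids $\beta$. Then $y(x)$ is weakly increasing.
Moreover, $\NW(x,y(x))$ avoids $\alpha$. Indeed, if $y(x)<n$, then the point in
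row $y(x)+1$ lies to the right of $x$. So $\NW(x,y(x))=\NW(x,y(x)+1)$, while
$\SE(x,y(x)+1)$ contains $\beta$.

Insert copies of $\sigma$ at some of the lattice points $(x,y(x))$, with the
copies in increasing order. Suppose that the $\alpha$-part of an occurrence of
$\tau$ meets a copy. Its $\beta$-part then lies in the skew sum of this copy and
$\SE(x,y(x))$. Being indecomposable, it lies in the copy. By symmetry so does
the $\alpha$-part, which is impossible because $\sigma$ avoids $\tau$. The same
argument applies if the $\beta$-part meets a copy.

In either case, use $j:=\lfloor\eps n\rfloor$ of the $n$ places. Since $\pi$
avoids $\sigma$, every occurrence of $\sigma$ in consecutive columns of the
result meets an inserted copy. There are thus at most $2mj$ such occurrences,
and the $j$ inserted ones determine $\pi$ and the places. Hence
\[
 |\fS_n(\tau,\sigma)|\binom nj\le\binom{2mj}jL^{n+mj}.
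\]
For small $\eps$ this gives
$|\fS_n(\tau,\sigma)|\le(2em\eps L^m)^jL^n\le2^{-j}L^n$. Now divide by
$|\fS_n(\tau)|=L^{n-o(n)}$.
\end{proof}

\begin{remark}
Up to symmetry there are seven patterns of length 4. Theorem~\ref{T1} applies to
$1234$, and Proposition~\ref{Pother} to $1342$, $1432$, $2143$ and $2413$. The
patterns $1234$, $1432$ and $2143$ are avoided by equally many permutations of
each length, so the behaviour cannot be read off from the enumeration. The cases
$1243$ and $1324$ remain open.
\end{remark}

\end{document}
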